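\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{Semisimplicity of the face filtration on GKZ-systems}
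\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer matrix and every parameter, we determine when a successive quotient of Adolphson's face filtration on the GKZ-system is semisimple. All the quotients are semisimple exactly when each resonant face is simple, is saturated and has the parameter in its span. For a weakly nonresonant parameter, the bottom term is irreducible if the unsaturated faces have less than half the dimension of the cone, and this bound is optimal. The semisimplicity of a single quotient is not determined by the face lattice, even for normal matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{GKZ-systems and the face filtration}
Let $A$ be an integer matrix of rank $d$ with columns $a_1,\ldots,a_N$, and let $\beta\in\C A$. Gelfand, Kapranov and Zelevinsky \cite{GKZ} attached to these data a holonomic module $M_A(\beta)$ over the Weyl algebra $D_A=\C[x_1,\ldots,x_N,\p_1,\ldots,\p_N]$. The Fourier transform is an equivalence of categories, so we work with the transformed module
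$$N_A(\beta)=D_A\Big/\Big(D_AI_A+\sum_{\ell\in(\C A)^*}D_A(E_\ell+\ell(\beta))\Big),\qquad E_\ell=\sum_j\ell(a_j)\p_jx_j.$$
Here $I_A$ is the kernel of $\C[x]\to S_A=\C[\N A]$, $x_j\mapsto t^{a_j}$. The matrix need not be pointed, homogeneous or normal.

Our notation follows \cite{F}. We write $F\prec A$ if $F$ is the set of columns on a face of $\R_{\geq0}A$. Its rank is $d_F$, its codimension is $c_F=d-d_F$, and $j_{F,A}\colon T_F\to\A^A={\rm Spec}\,\C[x]$ is the inclusion of the corresponding torus orbit. Modules over $D_F$ are regarded as $D_A$-modules by Kashiwara's equivalence. Put
$$Q_i=\N A\setminus\bigcup_{c_F>i}\N F,$$
and let $W_i(A,\beta)\subset N_A(\beta)$ be generated by the monomials $x^v$ with $Av\in Q_i$. These submodules form the \emph{face filtration}. Write $\gr_i(A,\beta)=W_i(A,\beta)/W_{i-1}(A,\beta)$ for $0\le i\le d$.

This filtration comes from the work of Batyrev \cite{B} and Stienstra \cite{S} on hypersurfaces in tori. As reported in \cite{F}, Adolphson stated in a talk that its successive quotients are semisimple, and conjectured that $W_0(A,\beta)$ is irreducible. Fang \cite[Theorem 1.4]{F} showed that the projections $S_A\to S_G$ induce an epimorphism
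$$\alpha_i\colon\gr_i(A,\beta)\to\bigoplus_{c_G=i,\ \beta\in\C G}W_0(G,\beta).$$
He proved that $\alpha_i$ is bijective when $A$ is simplicial relative to $\beta$, and that $W_0(G,\beta)$ is irreducible when $G$ is normal and $\beta$ is weakly $G$-nonresonant. Together these hypotheses give semisimplicity, which he showed to fail in general.

For $A$ normal and pointed and $\beta=0$, Reichelt and Walther \cite{RW} computed the graded pieces of the weight filtration. They showed that it differs from the face filtration unless the cone is simplicial. Saito \cite{Sa2} found the irreducible quotients of $M_A(\beta)$ without assuming normality. Our aim is to replace Fang's hypotheses for semisimplicity by necessary and sufficient conditions.

\subsection{Resonant faces}
Let $\sigma_F$ be the image of $\R_{\geq0}A$ in $\R A/\R F$. It is a pointed cone of dimension $c_F$, and we identify its faces with the faces $G\succ F$ of $A$.

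\begin{defn}
A face $F$ is \emph{simple} if $\sigma_F$ is simplicial, that is, if $F$ lies on exactly $c_F$ facets. It is \emph{saturated} if $\Z F=\Z A\cap\C F$. It is \emph{resonant} if $\beta\in\Z A+\C F$, and it is a \emph{$\beta$-face} if $\beta\in\C F$.

A \emph{resonant pair} $(F,b)$ consists of a face $F$ and a class $b\in\Z A/\Z F$ with $\beta-b\in\C F$. It defines the irreducible module
$$L(F,b)=(j_{F,A})_{!+}\big(\sO_{T_F}\cdot t^{b-\beta}\big).$$
Different pairs give non-isomorphic modules.
\end{defn}

The parameter is \emph{weakly $A$-nonresonant} if every resonant facet is a $\beta$-face. The same then holds for every resonant face, because $\C F$ is the intersection of the spans of the facets containing $F$. The matrix is \emph{simplicial relative to $\beta$} if any $k$ distinct resonant facets meet in codimension $k$. This implies that every resonant face is simple.

Let $\sL$ be the minimal extension sheaf on $\sigma_F$, recalled in \S2.1. Its sections form graded modules over a polynomial ring with irrelevant ideal $\m$, and they are computed from the cone by linear algebra. For an upper set $U$ of faces, $\sL_U$ denotes the module of global sections which vanish on all faces outside $U$.

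\begin{defn}
For a resonant pair $(F,b)$, put $U_i=\{G\succ F\mid(b+\Z G)\cap Q_i\neq\emptyset\}$ and
$$\mu_i(F,b)=\dim_\C\,(\sL_{U_i}+\m\sL_{U_d})/(\sL_{U_{i-1}}+\m\sL_{U_d}).$$
\end{defn}

\subsection{Semisimplicity and irreducibility}
Our main theorem has no hypothesis on $A$ or on $\beta\in\C A$.

\begin{thm}\label{main}
(1) Every composition factor of $\gr_i(A,\beta)$ is of the form $L(F,b)$, and $L(F,b)$ has multiplicity $\mu_i(F,b)$.

(2) For each $i$, the following are equivalent:
\begin{itemize}
\item[(a)] $\gr_i(A,\beta)$ is semisimple;
\item[(b)] $\gr_i(A,\beta)\simeq\bigoplus_GL(G,0)$, where $G$ runs over the $\beta$-faces of codimension $i$;
\item[(c)] $\mu_i(F,b)=0$ for every resonant pair with $c_F-i$ odd.
\end{itemize}

(3) The modules $\gr_i(A,\beta)$ are all semisimple if and only if every resonant face is a simple saturated $\beta$-face.

(4) If every resonant face is simple, then all $\alpha_i$ are isomorphisms. If all $\alpha_i$ are isomorphisms, then every $\beta$-face is simple. The converse of the last implication holds when $S_F$ is Cohen--Macaulay for every $\beta$-face $F$, in particular when $A$ is normal.
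\end{thm}

For the bottom term, normality can be weakened considerably. Given a resonant pair, let $\Delta(F,b)=\{G\succ F\mid b\notin\Z G\}$. This is a subfan of the boundary $\p\sigma_F$.

\begin{thm}\label{irr}
(1) If $W_0(A,\beta)$ is semisimple, then it is irreducible. It is irreducible if and only if $\beta$ is weakly $A$-nonresonant and the restriction map
$$\Tor_1(\sL(\p\sigma_F),\C)\to\Tor_1(\sL(\Delta(F,b)),\C)$$
vanishes for every resonant pair with $c_F$ odd.

(2) Let $\beta$ be weakly $A$-nonresonant. Then $W_0(A,\beta)$ is irreducible in each of the following cases:
\begin{itemize}
\item[(a)] every unsaturated resonant face has $d_F<d/2$;
\item[(b)] every resonant face is simple and every resonant facet is saturated.
\end{itemize}
The bound in (a) is optimal for every $d\geq2$.

(3) Let $d\leq5$. Then $W_0(A,\beta)$ is irreducible if and only if every resonant facet is a saturated $\beta$-face and, for every resonant pair with $c_F=3$, any two faces of codimension $2$ in $\Delta(F,b)$ lie on a common facet.
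\end{thm}

\begin{rem}
Theorem \ref{main} (4) and Theorem \ref{irr} (2) contain parts (2)--(4) of \cite[Theorem 1.4]{F}, since all faces of a normal matrix are saturated. In the setting of \cite{RW}, Theorem \ref{main} (3) recovers the role of simplicial cones found there. The Cohen--Macaulay hypothesis in Theorem \ref{main} (4) cannot be dropped (Example \ref{excm}). Without it, our only exact test for $\alpha_i$ is to compare lengths by part (1).
\end{rem}

\subsection{Dependence on the face lattice}
Theorem \ref{main} (3) is a combinatorial criterion, and one would like a similar criterion for a single quotient. For normal matrices with $\beta=0$, the next two theorems show that one exists exactly when $i\leq1$ or $i\geq d-2$.

For a pointed cone $\tau$, let $\sL_{\geq m}$ consist of the global sections vanishing on the faces of dimension less than $m$, and put
$$\Theta^m(\tau)=(\sL_{\geq m}+\m\sL(\tau))/(\sL_{\geq m+1}+\m\sL(\tau)).$$

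\begin{thm}\label{normal}
Let $A$ be normal. Then $\gr_i(A,\beta)$ is semisimple if and only if
\begin{itemize}
\item[(a)] $\beta$ is weakly $G$-nonresonant for every $\beta$-face $G$ of codimension $i$, and
\item[(b)] $\Theta^{c_F-i}(\sigma_F)=0$ for every $\beta$-face $F$ with $c_F-i$ positive and odd.
\end{itemize}
Condition (b) always holds for $i\leq1$. For $i\geq d-2$, it says that every $\beta$-face of codimension $i+1$ is simple.
\end{thm}

For instance, if $A$ is normal and spans the cone over a simple polytope, then $\gr_i(A,0)$ is semisimple whenever $d-i$ is even.

\begin{thm}\label{noncomb}
(1) Whenever $2\leq i\leq d-3$, there are normal matrices $A,A'$ of rank $d$ with isomorphic face lattices such that $\gr_i(A,0)$ is semisimple and $\gr_i(A',0)$ is not. The map $\alpha_i$ is an isomorphism for $A$ and not for $A'$.

(2) For every $d\geq6$, there are matrices $A,A'$ of rank $d$ such that $W_0(A,0)$ is irreducible and $W_0(A',0)$ is not, although they have the same face lattice, the same groups $(\Z A\cap\C F)/\Z F$, and the same maps between these groups.
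\end{thm}

The proofs use the Euler--Koszul formalism of \cite{MMW}. The idea that minimal extension sheaves should count composition factors comes from the Koszul duality of Braden and Lunts \cite{BL} and from \cite{RW}. The sets $U_d$ are a form of Saito's sets $E_\tau(\beta)$ \cite{Sa1}. Theorem \ref{noncomb} (1) uses the relation between $g_2$ and stresses of frameworks, due to Kalai \cite{K} and expressed through $\sL$ by Braden \cite{Br}. Other invariants of toric varieties which are not combinatorial appear in \cite{Mc,KV}.

Section 2 collects what we need about $\sL$, and Section 3 computes the multiplicities. Section 4 proves the criteria. Section 5 contains the examples which prove Theorem \ref{noncomb} and the optimality statements.

\section{Minimal extension sheaves on cones}
In \S2.1 we recall the sheaf $\sL$. In \S2.2 we study the restriction maps of Theorem \ref{irr} and the spaces $\Theta^m$.

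\subsection{Definition and known properties}
Let $\tau$ be a pointed rational cone of dimension $c$. Its faces form a finite topological space, in which the open sets are the subfans and the closed sets are the upper sets. For a face $\rho$, let $B_\rho$ be the ring of complex polynomial functions on its span, with linear forms in degree one. For a $B_\tau$-module $M$, write $\ol M=M/\m M$ and $\Tor_1M=\Tor_1^{B_\tau}(M,\C)$.

The \emph{minimal extension sheaf} $\sL$ of \cite{BBFK,BrL} is the sheaf of graded modules characterized as follows. Its stalk at the zero face is $\C$. For $\rho\neq0$, the stalk $\sL(\rho)$ is free over $B_\rho$, and $\sL(\rho)\to\sL(\p\rho)$ is bijective modulo $\m$. We denote the kernel of this restriction by $\sL(\rho,\p\rho)$, with $\sL(0,\p0)=\C$. We use three known facts. For (L1) and (L2), see \cite[\S\S1--2, Theorems 2.4 and 2.6]{Br}. Fact (L3) is Poincar\'e duality \cite[Theorem 5.3]{BBFK}.

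\begin{itemize}
\item[(L1)] The sheaf $\sL$ is flabby. On a simplicial subfan, its sections are the piecewise polynomial functions, which form the Stanley--Reisner ring.
\item[(L2)] The dimension of $\ol{\sL(\rho)}_k$ is the toric $g$-number $g_k(\rho)$ of a cross-section of $\rho$. We have $g_0=1$, and $g_k=0$ if $2k\geq\dim\rho>0$. If the cross-section has dimension $n$, with $f_0$ vertices and $f_1$ edges, then
$$g_1=f_0-n-1,\qquad g_2=f_1+\sum_{\text{$2$-faces }\Pi}(f_0(\Pi)-3)-nf_0+\binom{n+1}2.$$
\item[(L3)] The $B_\rho$-module $\sL(\rho,\p\rho)$ is free, with $g_k(\rho)$ generators of degree $\dim\rho-k$.
\end{itemize}
In particular, $\rho$ is simplicial if and only if $g_1(\rho)=0$, if and only if $\dim\ol{\sL(\rho)}=1$.

Choose a generator $v$ of each ray. On a simplicial subfan, let $\chi_v$ be the piecewise linear function equal to $1$ at $v$ and to $0$ at the other generators. For linear forms $\ell_v$ we have
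\begin{equation}\label{deg2}
\sum_v\ell_v\chi_v=\sum_v\ell_v(v)\chi_v^2+\sum_{uv}(\ell_u(v)+\ell_v(u))\chi_u\chi_v,
\end{equation}
where $uv$ runs over the two-dimensional cones. A \emph{stress} of $\tau$ is a family of numbers $w_{uv}$, indexed by the two-dimensional faces, such that $\sum_uw_{uv}u\in\C v$ for each $v$. If the generators are the vertices of a cross-section, this is the equilibrium condition $\sum_uw_{uv}(u-v)=0$.

\subsection{Vanishing properties}

\begin{lem}\label{tor}
Let $U$ be an upper set with complement $\Delta$.

(1) If $\rho$ is minimal in $U$, then $\sL_U/\sL_{U\setminus\{\rho\}}\simeq\sL(\rho,\p\rho)$.

(2) If the cones of $\Delta$ have dimension at most $\delta$, then $\Tor_1\sL(\Delta)$ vanishes in degrees greater than $\delta+1$.

(3) Let $c>0$ and $\tau\in U$. The restriction $r_\Delta\colon\Tor_1\sL(\p\tau)\to\Tor_1\sL(\Delta)$ has the same rank as $\ol{\sL(\tau,\p\tau)}\to\ol{\sL_U}$. It vanishes if $2\delta+2\leq c$, with $\delta$ as in (2).

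(4) Let $c=3$, and let the cones of $\Delta$ have dimension at most one. Then $r_\Delta=0$ if and only if any two rays of $\Delta$ span a face of $\tau$.
\end{lem}

\begin{proof}
Part (1) follows from flabbiness. By (1) and (L3), $\sL(\Delta)$ has a filtration whose quotients are free $B_\rho$-modules generated in degrees at most $\delta$. Each $B_\rho$ is a quotient of $B_\tau$ by linear forms, which gives (2).

Since $\sL(\tau)$ is free, $\Tor_1\sL(\Delta)$ is the kernel of $\ol{\sL_U}\to\ol{\sL(\tau)}$. For $\Delta=\p\tau$, this kernel is all of $\ol{\sL(\tau,\p\tau)}$, which lives in degrees greater than $c/2$. This proves (3).

For (4), suppose that the rays of $\Delta$ are pairwise adjacent. If $\tau$ is simplicial, the source of $r_\Delta$ lives in degree $3$, where the target vanishes. Otherwise $\Delta$ lies in a facet $\rho$, and $r_\Delta$ factors through $\Tor_1B_\rho$, which lives in degree $1$. In both cases $r_\Delta=0$.

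Conversely, let $u,v$ generate non-adjacent rays of $\Delta$. Take $\ell_v=0$ and choose $\ell_u$ with $\ell_u(u)=0$ and $\ell_u(v)=1$. Choose the remaining forms one at a time so that \eqref{deg2} vanishes. This is possible because any three consecutive generators are linearly independent. We obtain a Koszul $1$-cycle of $\sL(\p\tau)$. If it became a boundary on $\Delta$, then $\ell_u$ and $\ell_v$ would be the contractions of one alternating form with $u$ and $v$. This would give $\ell_u(v)+\ell_v(u)=0$, which is false.
\end{proof}

\begin{lem}\label{theta}
Let $1\leq m\leq c$.

(1) We have $\Theta^m(\tau)_k=0$ unless $m/2<k\leq m$ and $k<c/2$. In particular, $\Theta^m(\tau)=0$ for $m\geq c-1$, and $\dim\Theta^1(\tau)=g_1(\tau)$.

(2) The space of stresses of $\tau$ has dimension $g_2(\tau)-\dim\Theta^3(\tau)_2$.

(3) If $m\geq2$ and the quotient cone $\tau/\eta$ is simplicial for every face $\eta$ of dimension $m-1$, then $\Theta^m(\tau)_m=0$.
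\end{lem}

\begin{proof}
The spaces $\Theta^m(\tau)$, $m\geq0$, are the graded pieces of a filtration of $\ol{\sL(\tau)}$. By Lemma \ref{tor} (1), $\Theta^m(\tau)$ is a quotient of $\bigoplus_{\dim\rho=m}\ol{\sL(\rho,\p\rho)}$. So (1) follows from (L2) and (L3).

Let $\Sigma$ be the fan of faces of dimension at most two. By (1), $\ol{\sL(\Sigma)}_2=\ol{\sL(\tau)}_2/\Theta^3(\tau)_2$. By \eqref{deg2}, the dual of this space consists of the families $(w_{vv},w_{uv})$ with $w_{vv}v+\sum_uw_{uv}u=0$ for all $v$. This proves (2).

For (3), fix a face $\rho$ of dimension $m$. We first work on the cone $\rho$, with the upper set $U$ formed by $\rho$ and its facets. In the exact sequence $\Tor_1\sL(\Delta)\to\ol{\sL_U}\to\ol{\sL(\rho)}$, both ends vanish in degree $m$. Hence the connecting map
$$\bigoplus_{\eta\text{ facet of }\rho}\Tor_1^{B_\rho}(\sL(\eta,\p\eta),\C)\to\ol{\sL(\rho,\p\rho)}$$
is surjective in degree $m$. Its image is spanned by products $\ell s$. Here $\ell$ is an equation of a facet $\eta$ in $\rho$, and $s$ extends a section in $\sL(\eta,\p\eta)$ and vanishes on the faces not containing $\eta$.

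By flabbiness, $s$ extends to $\tau$ with the same vanishing property. Since $\tau/\eta$ is simplicial, $\ell$ extends to a linear form vanishing on all $m$-dimensional faces through $\eta$ except $\rho$. Then $\ell s$ lies in $\sL_{\geq m}\cap\m\sL(\tau)$ and vanishes on every $m$-dimensional face other than $\rho$. Thus $\ol{\sL(\rho,\p\rho)}_m$ maps to zero in $\Theta^m(\tau)$.
\end{proof}

\section{Composition factors of Euler--Koszul homology}
In \S3.1 we attach $D_A$-modules to sets of lattice points. In \S3.2 we introduce an exact functor which counts one composition factor, and in \S3.3 we identify its values with sections of $\sL$.

\subsection{Modules attached to sets of lattice points}
Put $\epsilon_G=\sum_{a_j\in G}a_j$ and $x^G=\prod_{a_j\in G}x_j$. Call $Q\subset\Z A$ \emph{stable} if $Q+\N A\subset Q$. If a stable set meets $a+\Z G$, then it contains $a+k\epsilon_G$ for all $k\gg0$.

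For stable sets $Q'\subset Q$ and $Z=Q\setminus Q'$, let $\C[Z]$ be the graded $S_A$-module $\C[Q]/\C[Q']$. It depends only on $Z$. The sets $a+\N G$ and $a+\Z G$ are of this form. The graded primes of $S_A$ correspond to the faces. So every finitely generated graded submodule of $\C[Z]$ has a finite filtration with quotients $\C[a+\N G]$, where $a+\N G\subset Z$. We call this a \emph{toric filtration}.

Let $R=\Sym(\C A)^*$ and $R_G=\Sym(\C G)^*$, and write $\m$ also for the irrelevant ideal of $R$. As in \cite{MMW} and \cite[Definition 3.1]{F}, $R$ acts $D_A$-linearly on $\sK(Z)=D_A\otimes_{\C[x]}\C[Z]$ by
$$\ell\cdot(P\otimes t^a)=P\,(E_\ell+\ell(\beta-a))\otimes t^a.$$
This construction is exact in $\C[Z]$. Put $\sH(Z)=\sK(Z)/\m\sK(Z)$. Then $\sH(\N A)=N_A(\beta)$, and $W_i(A,\beta)$ is the image of $\sH(Q_i)$.

A form $\ell\in G^\perp$ acts on $\sK(a+\N G)$ and $\sK(a+\Z G)$ by the scalar $\ell(\beta-a)$. Hence $\sH(a+\N G)=0$ unless $(G,a)$ is a resonant pair. In that case it equals $N_G(\beta-a)$, which is regular holonomic and supported on the closure of $T_G$ \cite[Lemmas 3.3 and 3.4]{F}.

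\begin{lem}\label{basic}
Let $(G,a)$ be a resonant pair.

(1) The $R_G$-module $\sK(a+\Z G)$ is free, and $\sH(a+\Z G)\simeq(j_{G,A})_+(\sO_{T_G}\cdot t^{a-\beta})$.

(2) For $k\gg0$, the image of $\sH(a+k\epsilon_G+\N G)$ in $\sH(a+\Z G)$ is $L(G,a)$.

(3) If $Q$ is stable and $L(G,a)$ is a quotient of $\sH(Q)$, then $Q$ meets $a+\Z G$.

(4) If $L(F,b)$ is a composition factor of $\sH(a+\N G)$, then $F\prec G$ and $b\in a+\Z G$.
\end{lem}

\begin{proof}
For (1) we may assume $G=A$. Choose monomial coordinates $y_1,\ldots,y_d$, $z_1,\ldots,z_{N-d}$ on $(\C^*)^N$ such that the degrees of the $y_k$ form a basis of $\Z A$ and the $z_k$ have degree zero. Then $\sK(a+\Z A)$ is the direct image from $(\C^*)^N$ of the exterior product of $D_{T_A}$ with the delta module at $z=1$. The form $\ell$ acts on $D_{T_A}$ as right multiplication by $\sum_k\ell(\deg y_k)y_k\p_{y_k}+\ell(\epsilon_A+\beta-a)$. Both assertions follow.

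The module $L(G,a)$ is the unique irreducible submodule of $\sH(a+\Z G)$. The function $x^G$ acts bijectively on $\sH(a+\Z G)$ and locally nilpotently on its quotient by $L(G,a)$. So the class of $t^{a+k\epsilon_G}$ is a nonzero element of $L(G,a)$ for $k\gg0$. This proves (2).

The modules $\sH(Z)$ are $\Z A$-graded, and $E_\ell$ acts in degree $u$ by the scalar $\ell(u-\beta)$. Thus their subquotients are graded, and $D_A$-linear maps between these preserve degrees. The degrees of $\sH(a+\Z G)$ lie in $a+\Z G-\N A$, while $\sH(Q)$ is generated in degrees belonging to $Q$. Since $Q$ is stable, this gives (3).

In (4), supports show that $F\prec G$. On modules supported on $\A^G$, taking the common kernel of the $x_j$ with $a_j\notin G$ is exact. For $\sH(a+\N G)$, this kernel has degrees in $a+\Z G$. For $L(F,b)$, it contains a nonzero element of degree $b+k\epsilon_F$. Hence $b\in a+\Z G$.
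\end{proof}

\subsection{An exact functor}
Let $L$ be an irreducible holonomic $D_A$-module. Regard it as a module over the noetherian ring $D_A\otimes R$ with $\m L=0$, and let $J$ be its injective hull. For a finitely generated $D_A\otimes R$-module $M$, put
$$\Phi(M)=\Hom_\C(\Hom_{D_A\otimes R}(M,J),\C).$$
For general $M$, take the direct limit over the finitely generated submodules. The functor $\Phi$ is exact and $R$-linear, so it commutes with Koszul homology and with reduction modulo $\m$. If $M$ is holonomic and $\m M=0$, then $\dim\Phi(M)$ is the multiplicity of $L$ in $M$.

Every element of $J$ is killed by a power of $\m$. Indeed, let $M\subset J$ be finitely generated and $\ell\in\m$. For $k\gg0$, the submodule $\ell^kM$ meets the kernel of $\ell$ trivially. It therefore meets $L$ trivially, and so it is zero. Thus $\Phi$ takes values in modules over the $\m$-adic completion $\widehat R$. If $M$ is finitely generated and $M/\m M$ is holonomic, then $\Hom(M,J)$ is $\m$-power torsion with finite-dimensional socle. In this case $\Phi(M)$ is finitely generated over $\widehat R$, by Matlis duality.

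Write $\Psi(Z)=\Phi(\sK(Z))$. By Nakayama's lemma, $\Psi(a+\N G)\neq0$ exactly when $L$ occurs in $\sH(a+\N G)$.

\begin{lem}\label{factors}
If $\C[Z]$ is finitely generated, then every composition factor $L$ of $\sH(Z)$ is of the form $L(G,a)$.
\end{lem}

\begin{proof}
A toric filtration shows that $\Psi(a+\N G)\neq0$ for some resonant pair. Choose one with $G$ minimal. For any $k\geq0$, toric filtrations for the set $(a+\Z G)\setminus(a+k\epsilon_G+\N G)$ involve only proper faces of $G$. Hence $\Psi(a+k\epsilon_G+\N G)=\Psi(a+\Z G)$ for all $k\geq0$, and this module is finitely generated and nonzero. Reduction modulo $\m$ and Lemma \ref{basic} (2) give $\Phi(L(G,a))\neq0$.
\end{proof}

\subsection{Comparison with the minimal extension sheaf}
Now take $L=L(F,b)$, and fix a representative $b\in\Z A$. For a stable set $Q$, define the upper set
$$U(Q)=\{G\succ F\mid Q\cap(b+\Z G)\neq\emptyset\}.$$
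The map $Q\mapsto U(Q)$ preserves finite unions and intersections. Let $\sL$ be the minimal extension sheaf on $\sigma_F$. The ring $B=B_{\sigma_F}$ is a subring of $R$, and $\widehat R$ is flat over it.

\begin{prop}\label{compare}
There is an isomorphism $\Psi(\Z A)\simeq\widehat R\otimes_B\sL(\sigma_F)$ which carries $\Psi(Q)$ onto $\widehat R\otimes_B\sL_{U(Q)}$ for every stable $Q$. Consequently,
$$\Phi(\sH(Q\setminus Q'))\simeq\ol{\sL_{U(Q)}/\sL_{U(Q')}},$$
compatibly with the maps induced by inclusions of stable sets.
\end{prop}

\begin{proof}
\underline{Step (i).} The submodule $\Psi(Q)$ of $\Lambda=\Psi(\Z A)$ depends only on $U(Q)$.

By taking intersections, we reduce to $Q'\subset Q$ with $U(Q')=U(Q)$. If $\Psi(Q\setminus Q')\neq0$, then $\Psi(a+\N G)\neq0$ for some $a+\N G\subset Q\setminus Q'$. Lemma \ref{basic} (4) gives $F\prec G$ and $a\in b+\Z G$. Thus $G\in U(Q)=U(Q')$, and $Q'$ contains $a+k\epsilon_G$ for $k\gg0$. This is a contradiction.

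\underline{Step (ii).} These submodules define a flabby sheaf $\sM$ on the faces of $\sigma_F$.

For $G\succ F$, choose a linear form $h$ with $h(A)\subset\N$ and $G=A\cap\ker h$. The stable set $Q^G=\{u\in\Z A\mid h(u)>h(b)\}$ has $U(Q^G)=\{K\succ F\mid K\not\prec G\}$. Intersections of these sets realize every upper set $U$ as some $U(Q)$. Write $\Lambda_U=\Psi(Q)$. By exactness, $U\mapsto\Lambda_U$ turns unions into sums and preserves intersections. Therefore $\sM(\Delta)=\Lambda/\Lambda_U$, with $U$ the complement of $\Delta$, is a flabby sheaf.

\underline{Step (iii).} We have $\sM\simeq\widehat R\otimes_B\sL$.

The sets $Q^G\cup(b+\N G)$ and $Q^G\cup(b+\Z G)$ are stable and contain $b$. By Step (i), the stalk at $G$ is
$$\sM(G)=\Psi(b+\N G)=\Psi(b+\Z G).$$
It is finitely generated over $\widehat R_G$, and by Lemma \ref{basic} (1) its higher Koszul homology over $R_G$ vanishes. Hence it is free. For $G=F$ its rank is one, since $L$ occurs once in $\sH(b+\Z F)$.

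Let $G\neq F$ and $k\geq1$. The stable set $Q^G\cup(b+k\epsilon_G+\N G)$ gives the upper set $U(Q^G)\cup\{G\}$. Thus the kernel of $\sM(G)\to\sM(\p G)$ is $\Psi(b+k\epsilon_G+\N G)$. By Lemma \ref{basic} (2), its image in $\sM(G)/\m\sM(G)$ is $\Phi(L(G,b))=0$. So $\sM(G)\to\sM(\p G)$ is a minimal free cover over $\widehat R_G$.

The sheaf $\widehat R\otimes_B\sL$ has the same properties. Minimal free covers are unique up to isomorphism, so an isomorphism between the stalks at $F$ extends face by face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Proposition \ref{compare}, $\Phi(W_i(A,\beta))$ is the image of $\ol{\sL_{U_i}}$ in $\ol{\sL_{U_d}}$. This gives the multiplicities. Lemma \ref{factors} excludes other factors.
\end{proof}

We record two special cases. If $F$ is a $\beta$-face and $b=0$, then $U_i=\{G\succ F\mid c_G\leq i\}$. Hence
\begin{equation}\label{betaface}
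\mu_i(F,0)=\dim\Theta^{c_F-i}(\sigma_F)\quad(i\leq c_F),\qquad\sum_i\mu_i(F,0)=\sum_kg_k(\sigma_F).
\end{equation}
If $F$ is simple, then $\sL_U$ is a squarefree monomial ideal whose generators are indexed by the minimal elements of $U$. Hence
\begin{equation}\label{simpleface}
\mu_i(F,b)=\#\{K\in U_i\setminus U_{i-1}\mid K\text{ is minimal in }U_d\}.
\end{equation}

\section{Proofs of Theorems \ref{main}, \ref{irr} and \ref{normal}}
In \S4.1 we prove two lemmas which turn semisimplicity into a question about multiplicities. The theorems are deduced in \S4.2 and \S4.3.

\subsection{Quotients and extensions}
Put $P_A=\sH(Q_0)$, and define $P_G$ in the same way for each $\beta$-face $G$. The set $Q_i\setminus Q_{i-1}$ is the disjoint union of the sets $Q_0$ belonging to the faces of codimension $i$, and only $\beta$-faces contribute to $\sH$. We thus have epimorphisms
\begin{equation}\label{sandwich}
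\bigoplus_GP_G\twoheadrightarrow\gr_i(A,\beta)\twoheadrightarrow\bigoplus_GW_0(G,\beta),
\end{equation}
where $G$ runs over the $\beta$-faces of codimension $i$.

\begin{lem}\label{top}
(1) The module $L(A,0)$ occurs exactly once in $P_A$ and in $W_0(A,\beta)$.

(2) If $\beta$ is weakly $A$-nonresonant, then $P_A$ has a unique maximal submodule, with quotient $L(A,0)$.

(3) If $(F,b)$ is a resonant pair with $c_F=1$ and $b\neq0$, then $L(F,b)$ occurs in $W_0(A,\beta)$. Such a pair exists unless every resonant facet is a saturated $\beta$-face.

(4) If $W_0(A,\beta)$ is semisimple, then it is isomorphic to $L(A,0)$.
\end{lem}

\begin{proof}
Part (1) is Proposition \ref{compare} for $F=A$. Consider the condition
\begin{itemize}
\item[$(*)$] $Q_0\cap(b+\Z F)=\emptyset$ for every resonant pair with $F\neq A$.
\end{itemize}
By Lemma \ref{basic} (3), Lemma \ref{factors} and (1), it implies the conclusion of (2). It holds when $\beta$ is weakly nonresonant, because then $b+\Z F\subset\C F$. This proves (2).

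For (3), suppose that $u\in\N A\cap(b+\Z F)$. Then $u\notin\N F$, so $u+\epsilon_F\in Q_0$. It follows that $U_0=U_d$, and $\mu_0(F,b)=\dim\ol{\sL_{U_d}}>0$.

For (4), the image of $P_A$ in $\sH(\Z A)$ is a quotient of $W_0(A,\beta)$. It is semisimple, so it lies in $L(A,0)$. If a pair $(F,b)$ violated $(*)$, then $U(Q_0)=U(\Z A)$, and $L(F,b)$ would occur in this image by Proposition \ref{compare}. Thus $(*)$ holds, and the only nonzero semisimple quotient of $P_A$ is $L(A,0)$.
\end{proof}

\begin{lem}\label{parity}
If $F\neq A$ and there is a non-split exact sequence $0\to L(F,b)\to M\to L(A,0)\to0$, then $c_F$ is odd.
\end{lem}

\begin{proof}
Neither factor is supported on $\{x^F=0\}$. So $M$ is the minimal extension of its restriction to $\{x^F\neq0\}$, and the sequence does not split there. On this open set, the inclusion $\iota$ of $T_F$ is closed. Let $\mathcal P$ and $\iota_*\mathcal E[d_F]$ be the perverse sheaves corresponding to $L(A,0)$ and $L(F,b)$. The complex $\iota^{-1}\mathcal P$ lives in degrees less than $-d_F$, so
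$$0\neq\Hom(\mathcal P,\iota_*\mathcal E[d_F+1])=\Hom(H^{-d_F-1}\iota^{-1}\mathcal P,\mathcal E).$$

The support of $\mathcal P$ is ${\rm Spec}\,\C[\N A+\Z F]$. Its normalization is the product of the torus with character group $\Z A\cap\C F$ and a normal toric variety. Since $\beta-b\in\C F$, the local system defining $\mathcal P$ is pulled back from the first factor. Finite direct images commute with minimal extension, and the local intersection cohomology of a normal toric variety vanishes in odd degrees \cite{Fi}. Hence the stalks of $\mathcal P$ live in degrees congruent to $d$ modulo $2$. Therefore $d_F+1\equiv d\pmod2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of part (2)]
Clearly (b) implies (c). Assume (a). By \eqref{sandwich} and Lemma \ref{top} (4), each $W_0(G,\beta)$ equals $L(G,0)$. By Lemma \ref{top} (3) and (2), $L(G,0)$ is the largest semisimple quotient of $P_G$. Now \eqref{sandwich} gives (b).

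Assume (c), and let $G$ be a $\beta$-face of codimension $i$. By \eqref{sandwich} and Lemma \ref{top} (3), $\beta$ is weakly $G$-nonresonant. So $P_G$ has a unique maximal submodule. Suppose that the image of $P_G$ in $\gr_i(A,\beta)$ has length at least two. It then has a quotient which is a non-split extension of $L(G,0)$ by some $L(F,b)$, where $(F,b)$ is a resonant pair for $G$ and $F\neq G$. By Lemma \ref{parity} for $G$, the number $d_G-d_F=c_F-i$ is odd. This contradicts (c). So $\gr_i(A,\beta)$ is a sum of irreducible submodules, which is (a).
\end{proof}

\begin{proof}[Proof of part (3)]
By \eqref{sandwich}, Lemma \ref{top} (1) and part (2), the length of $N_A(\beta)$ is at least the number of $\beta$-faces, with equality exactly when all $\gr_i(A,\beta)$ are semisimple.

For every resonant pair we have $A\in U_d$. So $\sL_{U_d}\neq0$, and $L(F,b)$ occurs in $N_A(\beta)$. For a $\beta$-face $F$, \eqref{betaface} shows that $L(F,0)$ occurs only once if and only if $F$ is simple. Equality therefore holds if and only if every resonant pair has $b=0$ and $F$ simple. This is the stated condition.
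\end{proof}

\begin{proof}[Proof of part (4)]
The maps $\alpha_i$ are all isomorphisms if and only if
\begin{equation}\label{length}
\len N_A(\beta)\leq\sum_{\beta\text{-faces }G}\len W_0(G,\beta).
\end{equation}

\underline{Step (i).} Suppose that every resonant face is simple.

Fix $(F,b)$. By \eqref{simpleface}, the multiplicity of $L(F,b)$ in $N_A(\beta)$ is the number of minimal elements $K$ of $U_d$. Given $K$, choose $u\in\N A\cap(b+\Z K)$, and let $G$ be the smallest face with $u+\epsilon_K\in\N G$. Then $K\prec G$ and $b\in\Z G$, so $G$ is a $\beta$-face. In the sets defined by the matrix $G$, the face $K$ belongs to $U_0$ and is minimal in $U_{d_G}$. Thus each $K$ contributes a copy of $L(F,b)$ to some $W_0(G,\beta)$, and \eqref{length} follows.

\underline{Step (ii).} Suppose that all $\alpha_i$ are isomorphisms.

Let $F$ be a $\beta$-face. By \eqref{betaface} and Lemma \ref{theta} (1), $L(F,0)$ occurs in $W_0(G,\beta)$ only for $G=F$, and then once. Hence $\sum_kg_k(\sigma_F)=1$, and $F$ is simple.

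\underline{Step (iii).} Suppose that every $\beta$-face $F$ is simple and that each such $S_F$ is Cohen--Macaulay. The latter holds for normal $A$ by \cite{H}.

Filter $\sK(\N F)$ by the order in $\p$. The graded module is the Cohen--Macaulay ring $S_F[\xi_1,\ldots,\xi_N]$, on which $\ell$ acts by $\sum_j\ell(a_j)x_j\xi_j$. Over an orbit $T_K$ these functions impose $d_K$ independent conditions on $\xi$. Their zero set thus has dimension $N$, that is, codimension $d_F$. So $\sK(\N F)$ has no higher Koszul homology over $R_F$, and
$$\Tor_p^R(\sK(\N F),\C)=N_F(\beta)\otimes\textstyle\bigwedge^pF^\perp.$$
These classes are represented by the cycles $\sK(\N F)\otimes\bigwedge^pF^\perp$, so the formula is compatible with inclusions of $\beta$-faces. For the other faces, all Koszul homology vanishes.

With the usual incidence signs, the complex
\begin{equation}\label{resolution}
0\to\C[Q_0]\to S_A\to\bigoplus_{c_F=1}S_F\to\bigoplus_{c_F=2}S_F\to\cdots
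\end{equation}
is exact: in each degree in $\N A\setminus Q_0$, it is the augmented chain complex of a polytope. Let $C^\bullet(A)$ be the induced complex with $C^q(A)=\bigoplus_{c_F=q}N_F(\beta)$, the sum being over $\beta$-faces. We show by induction on $d$ that $C^\bullet(A)$ is a resolution of $W_0(A,\beta)$.

Applying $D_A\otimes_{\C[x]}-$ and the Koszul complex to \eqref{resolution} gives a spectral sequence
$$E_1^{q,-p}=\bigoplus_{c_F=q}N_F(\beta)\otimes{\textstyle\bigwedge^p}F^\perp\ \Longrightarrow\ \Tor^R_{p-q}(\sK(Q_0),\C).$$
For a simple face $F$, the equations of the facets through $F$ form a basis of $F^\perp$. Hence $\bigwedge^pF^\perp$ is the direct sum of the lines $\bigwedge^pG^\perp$ with $G\succ F$ and $c_G=p$. The row $E_1^{\bullet,-p}$ is therefore the sum of the complexes $C^\bullet(G)[-p]$ over the $\beta$-faces $G$ of codimension $p$.

By induction, the rows with $p>0$ have cohomology only in total degree zero. It follows that $E_2^{q,0}=E_\infty^{q,0}$ for all $q$. This term vanishes for $q>0$, and for $q=0$ it is the image of $P_A$ in $N_A(\beta)$. This completes the induction.

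The hypotheses pass to each $\beta$-face $G$, so
$$\len W_0(G,\beta)=\sum_{\beta\text{-faces }F\prec G}(-1)^{d_G-d_F}\len N_F(\beta).$$
Summing over $G$ and using Euler's relation for the cones $\sigma_F$ gives \eqref{length}.
\end{proof}

\subsection{Proofs of Theorems \ref{irr} and \ref{normal}}

\begin{proof}[Proof of Theorem \ref{irr}]
By Lemma \ref{top}, semisimplicity of $W_0(A,\beta)$ implies irreducibility and weak nonresonance. So assume that $\beta$ is weakly nonresonant. For a resonant pair we then have $b\in\C F$. Hence $U_0=\{A\}$, and the complement of $U_d$ is $\Delta=\Delta(F,b)$. If $F\neq A$, Lemma \ref{tor} (3) shows that $\mu_0(F,b)$ is the rank of $r_\Delta$. Part (1) now follows from Theorem \ref{main} (2).

In case (2a), we may assume $\Delta\neq\emptyset$. All faces in $\Delta$, including $F$, are resonant and unsaturated. In particular $d_F\geq1$. As cones in $\sigma_F$, these faces have dimension at most $\delta=(d-1)/2-d_F$. Since
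$$2\delta+2=d+1-2d_F\leq c_F,$$
we have $r_\Delta=0$. In case (2b), $U_d$ contains every facet through $F$. So $\mu_0(F,b)=0$ for $F\neq A$, by \eqref{simpleface}. Optimality is shown in Example \ref{exsharp}.

For (3), the conditions in (1) with $c_F=1$ say that the resonant facets are saturated. Granted this, Lemma \ref{tor} (4) treats $c_F=3$. If $c_F=5$, then $d_F=0$ and $\Delta$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
If $\gr_i(A,\beta)$ is semisimple, then (a) follows from \eqref{sandwich} and Lemma \ref{top}. Now assume (a). By \eqref{sandwich}, every factor $L(F,b)$ of $\gr_i(A,\beta)$ comes from a resonant pair of a $\beta$-face $G$ of codimension $i$. By (a) and normality, $F$ is a $\beta$-face and $b=0$. Thus \eqref{betaface} and Theorem \ref{main} (2) show that semisimplicity is equivalent to (b). The last two assertions follow from Lemma \ref{theta} (1).
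\end{proof}

\section{Counterexamples}
In \S5.1 and \S5.2 we prove Theorem \ref{noncomb} and the optimality of the bound $d/2$. Replacing $\N A$ by $\N A\times\Z^r$ changes neither the face lattice nor the numbers $\mu_i$. So it is enough to treat $d=i+3$ and $d=6$ respectively, and there our examples are pointed. In \S5.3 we show that Theorem \ref{main} (4) needs its Cohen--Macaulay hypothesis.

\subsection{Normal matrices with the same face lattice}
Let $i\geq2$, and let $P$ be the product of a triangle and an $i$-simplex, with rational vertices. It is a simple polytope of dimension $n=i+2$. Mark the midpoint of every edge, with one exception: on one edge parallel to the triangle, mark the point dividing it in the ratio $s:1-s$, where $0<s<1$ is rational. Let $P_s$ be the convex hull of the marked points. This is the vertex truncation of \cite[\S3.1]{PZ}. Let $A_s$ generate the semigroup of lattice points in the cone $\tau_s$ over $P_s\times\{1\}$.

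\begin{exam}
The face lattice of $A_s$ does not depend on $s$. The module $\gr_i(A_s,0)$ is semisimple if and only if $\alpha_i$ is an isomorphism, if and only if $s=1/2$.
\end{exam}

\begin{proof}
\underline{Step (i).} Reduction to stresses.

Each vertex of $P$ spans a simplex with the $n$ marked points on its edges. Two such simplices meet in at most a point, and $P_s$ is obtained by cutting them all off. The faces of $P_s$ are the faces of the new simplicial facets and the truncations of the faces of $P$ of dimension at least two. Their incidences do not depend on $s$. Each edge of $P_s$ lies in one $2$-face of $P$, and so on $n-2$ old facets and one new facet. Hence all faces of $A_s$ of codimension $i+1$ are simple.

The modules $W_0(G,0)$ are irreducible by normality. So $\gr_i(A_s,0)$ is semisimple exactly when $\alpha_i$ is bijective, by Theorem \ref{main} (2). By Theorem \ref{normal}, this happens exactly when $\Theta^3(\tau_s)=0$. By Lemma \ref{theta}, this means that the space of stresses has dimension $g_2(\tau_s)$.

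Put $f=3(i+1)$. The polytope $P_s$ has $nf/2$ vertices and $\binom n2f$ edges. Its $2$-faces are triangles, except for $3\binom{i+1}2$ quadrilaterals. By (L2),
$$g_2(\tau_s)=-\frac{nf}2+3\binom{i+1}2+\binom{n+1}2=\binom i2.$$

\underline{Step (ii).} Stresses inside one $2$-face of $P$.

It suffices to consider real stresses. Let $p$ be the marked point on an edge $e$. The $2$-faces of $P$ through $e$ have independent directions modulo $e$. Thus equilibrium at $p$ implies, for each such face $\Pi$, that
$$w_{pq}(q-p)+w_{pq'}(q'-p)\ \text{ is parallel to }e,$$
where $q,q'$ are the neighbours of $p$ in $\Pi$. So the stresses on consecutive sides of the polygon inscribed in $\Pi$ are negative multiples of each other. On a triangle they must vanish. On a square with four marked midpoints they have the form $w,-w,w,-w$.

If the square contains the exceptional point, choose affine coordinates in which the marked points are $(s,0),(1,\frac12),(\frac12,1),(0,\frac12)$. The consecutive stresses $w_1,\ldots,w_4$, starting from $(s,0)$, satisfy
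$$w_1+w_4=0,\quad(1-s)w_1+\tfrac12w_2=0,\quad w_2+w_3=0,\quad\tfrac12w_3+sw_4=0.$$
Hence $(1-2s)w_1=0$, and all four vanish if $s\neq1/2$.

\underline{Step (iii).} The space of stresses.

Let $s=1/2$. For an edge $kk'$ of the triangle and an edge $ll'$ of the simplex, let $w(kk',ll')$ be the stress on the side cutting off the corner $(k,l)$ of the square $kk'\times ll'$. By Step (ii), it is alternating in $k,k'$ and in $l,l'$. The remaining equilibrium conditions are
$$\sum_{l'}w(kk',ll')=0,\qquad\sum_{k'}w(kk',ll')=0.$$
So the stresses form the tensor product of the cycle spaces of the complete graphs on $3$ and on $i+1$ vertices. Its dimension is $\binom i2$, as required.

Let $s\neq1/2$. By Step (ii), every stress vanishes on all edges at the exceptional point. It is therefore also a stress of $P_{1/2}$, vanishing on a fixed square. Since $i\geq2$, this is a nontrivial condition on the tensor product above. The dimension is thus less than $\binom i2$.
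\end{proof}

\subsection{The bottom term in the non-normal case}
Let $\tau\subset\R^c$ be a pointed rational cone of dimension $c\geq1$, and let $\Delta\subset\p\tau$ be a nonempty subfan. Put
$$\Gamma(\tau,\Delta)=\{(u,k)\in(\tau\cap\Z^c)\times\N\mid k\text{ is even if }u\text{ lies in a cone of }\Delta\}.$$
This is a semigroup. It is a finite module over $(\tau\cap\Z^c)\times2\N$, so it equals $\N A$ for a matrix $A$ of rank $d=c+1$.

The unsaturated faces are the faces $\rho\times\R_{\geq0}$ with $\rho\in\Delta$, and each has index two. For $\beta=0$, the resonant pairs with $b\neq0$ are these faces together with $b=(0,1)$. For such a pair, $\sigma_F=\tau/\rho$, and $\Delta(F,b)$ consists of the images of the cones of $\Delta$ containing $\rho$.

\begin{exam}\label{exsharp}
Let $d\geq2$, $c=d-1$ and $k=\lfloor c/2\rfloor$. Let $\tau$ be the cone over the cross-polytope of dimension $c-1$, and let $\Delta$ consist of its faces of dimension at most $k$. Then all unsaturated faces have $d_F\leq\lceil d/2\rceil$, but $W_0(A,0)$ is reducible.
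\end{exam}

\begin{proof}
The first assertion holds because $k+1=\lceil d/2\rceil$. Let $U$ be the complement of $\Delta$. The proper faces of $\tau$ are simplicial, so $\sL_U$ vanishes in degrees at most $k$, by Lemma \ref{tor} (1) and (L3). For $j=\lfloor(c-1)/2\rfloor$ we have $g_j(\tau)=\binom{c-1}j-\binom{c-1}{j-1}>0$. Thus $\sL(\tau,\p\tau)$ contains a nonzero element of degree $c-j=k+1$. It cannot lie in $\m\sL_U$. Hence $\mu_0(F,b)>0$ for the pair given by $\rho=0$.
\end{proof}

\begin{exam}
Let $\tau$ be the cone over the cross-polytope with vertices
$$e_1+\varepsilon e_3,\quad-e_1,\quad\pm e_2,\quad\pm e_3,\quad\pm e_4,$$
where $\varepsilon$ is small and rational. Let $\Delta$ be the subfan given by the cycle of edges through $e_1+\varepsilon e_3$, $e_2$, $-e_1$, $-e_2$. Then $W_0(A,0)$ is irreducible if and only if $\varepsilon\neq0$. This proves Theorem \ref{noncomb} (2).
\end{exam}

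\begin{proof}
By Theorem \ref{irr} (1), only the cones $\rho\in\Delta$ of dimension $0$ or $2$ matter. For $\dim\rho=2$, the restriction map vanishes by Lemma \ref{tor} (3). It remains to consider $r_\Delta$ on $\tau$ itself. Its source lives in degrees at least $3$.

If $\varepsilon\neq0$, the four rays of $\Delta$ are linearly independent. Then $\sL(\Delta)$ is the quotient of $B_\tau$ by one linear form and two quadrics. So $\Tor_1\sL(\Delta)$ lives in degrees $1$ and $2$, and $r_\Delta=0$.

Let $\varepsilon=0$. Write $\chi_j^\pm$ for the functions attached to the rays through $(\pm e_j,1)$, and put $h_j=\chi_j^++\chi_j^-$. The linear forms have the basis $\theta_j=\chi_j^+-\chi_j^-$ ($1\leq j\leq4$) and $\omega=\sum_jh_j$. We have
$$\sL(\p\tau)/(\theta)=\C[h_1,\ldots,h_4]/(h_1^2,\ldots,h_4^2),\qquad\sL(\Delta)/(\theta)=\C[h_1,h_2]/(h_1^2,h_2^2).$$
The element $\gamma=(h_1-h_3)(h_2-h_4)$ is killed by $\omega$ in the first ring. Writing $\omega\gamma=\sum_j\theta_j\gamma_j$, we obtain a Koszul cycle $\omega\otimes\gamma-\sum_j\theta_j\otimes\gamma_j$. In a boundary, the coefficient of $\omega$ lies in $(\theta)$. But $\gamma$ restricts to $h_1h_2\neq0$ in the second ring. Hence $r_\Delta\neq0$.
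\end{proof}

\subsection{The canonical epimorphism in the non-Cohen--Macaulay case}

\begin{exam}\label{excm}
There are $A$ and $\beta$ such that every $\beta$-face is simple, but not every $\alpha_i$ is an isomorphism.
\end{exam}

\begin{proof}
Let $\tau\subset\R^5$ be the cone over the hypersimplex with vertices $e_j+e_k$, $j<k$. All $2$-faces of this polytope are triangles. Its facets $H_4$ and $H_5$, on which the fourth and fifth coordinates vanish, are regular octahedra meeting in a triangle $G$. The point $\beta=(1,1,1,0,0)$ lies in the relative interior of the cone over $G$.

Let $U$ be the set of faces containing a vertex of $G$. For each face $K\notin U$, choose an integral linear form $h_K\geq0$ on $\tau$ which cuts out $K$. Then $h_K(\beta)>0$. Take an integer $m$ larger than all $h_K(\beta)$, put $\Gamma=\tau\cap\Z^5$, and choose $A$ with
$$\N A=m\Gamma\cup\{u\in\Gamma\mid h_K(u)>h_K(\beta)\text{ for all }K\notin U\}.$$
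The $\beta$-faces are $A,H_4,H_5,G$, and they are simple. For the resonant pair formed by the smallest face and $b=\beta$, we have $U_d=U$.

If all $\alpha_i$ were injective, then so would be $N_A(\beta)/W_0(A,\beta)\to N_{H_4}(\beta)\oplus N_{H_5}(\beta)$. By Proposition \ref{compare}, the map $\ol M\to\ol{M'}\oplus\ol{M''}$ would then be injective. Here $M$, $M'$ and $M''$ are the images of $\sL_U$ in the sections over $H_4\cup H_5$, $H_4$ and $H_5$.

Cones of dimension at least four contribute nothing in degrees at most two. So by \eqref{deg2}, the degree two part of each reduced module is dual to the space of weights on the corresponding edges in $U$ which are in equilibrium at the three vertices of $G$. For $H_4\cup H_5$ there are $15$ edges and $12$ equations, so this space is nonzero. For one octahedron, equilibrium at a vertex forces the weights $w,-w,w,-w$ on its four edges, and going around $G$ gives $w=0$. Thus the map is not injective.
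\end{proof}

\end{document}
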